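\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Necessary and sufficient condition for an isoenergetic thermostat to have a Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Gaussian isoenergetic thermostat is known to be locally Hamiltonian when
its internal and external potentials are functionally dependent. It is proved
that with three or more degrees of freedom there are no other cases, whatever
momenta are taken conjugate to the positions and however time is rescaled.
The same condition is necessary and sufficient for the Lyapunov exponents of
periodic orbits to be paired for every arrangement of hard scatterers. Both
results extend to driving forces without a potential.
\end{abstract}
\maketitle

A Gaussian thermostat is a friction term which removes the work done on a
system by an external force, keeping either the kinetic energy (GIK) or the
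internal energy (GIE) fixed. Despite the friction, the GIK thermostat with
potential forces has a Hamiltonian~\cite{DM} and a conformally symplectic
structure, which pairs its Lyapunov exponents~\cite{WL}. Dettmann~\cite{D}
found a Hamiltonian for the GIE thermostat with proportional internal and
external potentials. Wojtkowski~\cite{W} showed that every GIE thermostat is a
GIK thermostat after a change of time, with an effective field that has a
potential when the two original potentials are functionally dependent.
Together with~\cite{DM}, this gives a Hamiltonian for all such pairs. For
independent potentials that construction fails, and Bonetto, Cohen and
Pugh~\cite{BCP} found numerically that pairing fails in one model. This leaves
open which other systems might be Hamiltonian with a more general choice of
momenta. Geometrically, the question is when the unparametrized geodesics of a
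conformally flat Weyl connection come from a variational principle. Related
results concern generic families of paths~\cite{KM}, quadratic metrics in
three dimensions~\cite{DE}, and affinely parametrized geodesics with
Lagrangians of a prescribed algebraic form~\cite{CVEP}. This paper answers the
question for all smooth forces and any number $n\geq3$ of degrees of freedom,
with no assumption on the form of the Hamiltonian.

With the masses absorbed into $x,p\in\mathbb R^n$, the GIE equations are
\begin{equation}\label{e:gie}
\frac{dx}{dt}=p\;,\qquad \frac{dp}{dt}=-\nabla V+F-\alpha p\;,\qquad
\alpha=\frac{F\cdot p}{p\cdot p}\;,
\end{equation}
where $V(x)$ is the internal potential and $F(x)$ the driving force. All
functions are $C^\infty$, and vectors are identified with one-forms. Fix the
conserved energy $E=p^2/2+V$ and an open set $\mathcal O$ of positions on
which the kinetic energy $K=E-V$ is positive. The energy shell over
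$\mathcal O$ consists of the points with $p=\sqrt{2K}\,u$, $|u|=1$. In terms
of arc length $s$ the equations become~\cite{W}
\begin{equation}\label{e:w}
\frac{dx}{ds}=u\;,\qquad \frac{du}{ds}=f-(f\cdot u)u\;,\qquad
f=\frac{F-\nabla V}{2K}\;.
\end{equation}

We say that there is a Hamiltonian over a set of positions if some map
$(x,p)\mapsto(x,\pi(x,p))$ is a local diffeomorphism from the shell over that
set to a regular level of a function $H(x,\pi)$, and takes the vector
field~(\ref{e:gie}) to a nonzero multiple of the Hamiltonian vector field. Thus
$\pi$ may be nonlinear in $p$ and need not be parallel to it, and the scaling
of time may depend on both $x$ and $p$. We say that a periodic orbit is paired
if its exponents $\lambda_1\geq\dots\geq\lambda_{2n-2}$, taken in the shell
transverse to the flow, have $\lambda_i+\lambda_{2n-1-i}$ independent of $i$.
The result is the following.

\medskip\noindent{\it For $n\geq3$ these three properties are equivalent.

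(a) Throughout $\mathcal O$ we have $df=0$, that is,
\begin{equation}\label{e:cond}
(E-V)\,dF+dV\wedge F=0\;.
\end{equation}

(b) There is a Hamiltonian over some neighborhood of each point of
$\mathcal O$.

(c) Whenever finitely many disjoint, elastically reflecting ellipsoids are
placed in $\mathcal O$, every periodic orbit in $\mathcal O$ without grazing
collisions is paired.}
\medskip

That (a) implies (b) and (c) is in substance contained in~\cite{DM,WL,W}. The
two converses are new.

If (a) holds, then locally $F/(2K)=\nabla\chi$, and we may take
\begin{equation}\label{e:H}
H=\tfrac12e^{-\chi}\pi^2+e^{\chi}(V-E)\;,\qquad \pi=e^\chi p\;.
\end{equation}
On $H=0$, Hamilton's equations read $dx/dt=p$ and
$d\pi/dt=e^\chi(2K\nabla\chi-\nabla V)$. These are~(\ref{e:gie}), since
$d\chi/dt=\alpha$. This gives (b).

To prove that (b) implies (a), we first linearize the motion. It is convenient
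to use the covariant derivative
\[
D_X=\partial_X+X\wedge f\;,\qquad X\wedge Y=XY^T-YX^T\;,
\]
which preserves scalar products and turns~(\ref{e:w}) into
$D_uu=0$~\cite{PW}. Its torsion is $(f\cdot Y)X-(f\cdot X)Y$, and its
curvature is $Y\wedge AX-X\wedge AY$, where
\begin{equation}\label{e:A}
AX=\partial_Xf-(f\cdot X)f+\tfrac12|f|^2X\;.
\end{equation}
Since $df(X,Y)=Y\cdot AX-X\cdot AY$, we must show that $A$ is symmetric. Put
$C_X=D_XA-2(f\cdot X)A$. Differentiating~(\ref{e:A}) gives the Bianchi
identity
\begin{equation}\label{e:bianchi}
C_XY=C_YX\;.
\end{equation}
Let $P$ be the orthogonal projection on $u^\perp$. A variation of an orbit
with $\delta x=J$ is described, modulo the flow direction, by the vectors
$y=PJ$ and $z=D_Ju$ in $u^\perp$. With a prime for $D_u$ and
$\sigma=f\cdot u$, the torsion and curvature give, as in~\cite{W},
\begin{equation}\label{e:jac}
y'=z-\sigma y\;,\qquad z'=My\;,\qquad M=PAP+(u\cdot Au)P\;.
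\end{equation}

Now assume (b). The form $\omega=\sum d\pi_i\wedge dx_i$ on the shell is
closed, and its kernel is exactly the flow direction. Hence
$h=\partial\pi/\partial u$ is an invertible map of $u^\perp$ to itself, and
\[
\omega=hz_1\cdot y_2-hz_2\cdot y_1+ky_1\cdot y_2\;,\qquad k^T=-k\;,
\]
is constant for any two solutions of~(\ref{e:jac}). In its derivative, the
terms in $z_1,z_2$ show that $h$ is symmetric. The mixed terms give
$h'-\sigma h+k=0$, so $k=0$ and $h'=\sigma h$. The remaining terms show that
$hM$ is symmetric. These are the Helmholtz conditions of the inverse problem
of the calculus of variations~\cite{CMS}. Say that $h$ \emph{symmetrizes} a
matrix $L$, which may depend on $u$, if
\begin{equation}\label{e:sym}
hw_1\cdot Lw_2=hw_2\cdot Lw_1
\quad\mbox{for all unit $u$ and all $w_1,w_2\perp u$.}
\end{equation}
Then $h$ symmetrizes $A$. Differentiating along orbits and using
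$h'=\sigma h$, we see that it also symmetrizes $C_u$.

Moreover $h$ is definite. At a maximum of $|\pi|^2$ on the sphere of
directions, $\pi\cdot hw=0$ for all $w\perp u$, so $\pi=cu$. The second
derivative along a great circle then gives $c\,w\cdot hw\geq|hw|^2$. So $h$ is
definite there, and therefore on the whole sphere. Changing the sign of $\pi$
if necessary, we take $h>0$.

We next establish two facts, (I) and (II), about a single sphere of
directions, and afterwards let $x$ vary.

\medskip\noindent{\it (I) Let $n\geq3$, and let a continuous $h>0$ symmetrize
a constant nonsymmetric matrix $A$. Then the range $\Pi$ of $A-A^T$ is a
plane, and $A$ preserves $\Pi$ and $\Pi^\perp$. The eigenvalues of $A$ are
real. Those on $\Pi$ are the smallest and the largest, and both are simple.}
\medskip

The operator $A_u=PAP$ on $u^\perp$ is self-adjoint for the scalar product
defined by $h$, so it is diagonalizable over $\mathbb R$. Every invariant
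plane of $A$ lies in some $u^\perp$. Thus $A$ has neither complex eigenvalues
nor nontrivial Jordan blocks. Call an eigenvalue regular if its eigenspaces
for $A$ and $A^T$ coincide.

A multiple eigenvalue $\mu$ is regular. Otherwise take an eigenvector $r$ of
$A$ outside the eigenspace $\mathcal L$ of $A^T$. For unit $u\perp r$ put
$l=h(u)r$. By~(\ref{e:sym}), $(A^T-\mu)l=cu$ for some number $c$. The scalar
product with a second eigenvector of $A$ shows that $c=0$ for a dense set of
$u\perp r$, and hence for all. So $l\in\mathcal L$, $l\cdot u=0$ and
$l\cdot r>0$. Since $r\notin\mathcal L$, there is a vector $w\perp r$ with
$w-r\perp\mathcal L$. It is nonzero because $r$ is not orthogonal to
$\mathcal L$. For $u=w/|w|$ we get $0=l\cdot w=l\cdot r$, a contradiction.

A simple eigenvalue $\mu$ which is neither the smallest nor the largest is
also regular. Let $j$ eigenvalues lie below it, counted with multiplicity. For
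real $t$,
\[
\det(t-A_u)=u\cdot\mathrm{adj}(t-A)\,u
\]
is a quadratic form in $u$. The sets where it is positive and negative are
each connected after identifying $u$ with $-u$. Off its zero set, the number
of eigenvalues of $A_u$ below $t$ therefore takes at most two values. Let
$u^\perp$ be spanned by an eigenbasis of $A$ with a lowest or a highest member
omitted. This shows that the two values are $j-1,j$ for $t$ just below $\mu$,
and $j,j+1$ for $t$ just above. So if $\mu$ is not an eigenvalue of $A_u$,
exactly $j$ eigenvalues of $A_u$ lie below it. Hence $\det(\mu-A_u)$ does not
change sign. It is a nonzero multiple of $(u\cdot r)(u\cdot l)$, where $r$ and
$l$ are the right and left eigenvectors, so these are parallel.

The sum of the regular eigenspaces is invariant under $A$ and $A^T$, which
agree there. Its orthogonal complement is invariant, has dimension at most
two, and contains the range of $A-A^T\neq0$. The complement is therefore a
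plane equal to $\Pi$, and (I) follows.

\medskip\noindent{\it (II) Let $n=3$, and let $\pi(u)$ be smooth, with
$h=\partial\pi/\partial u$ a symmetric positive operator on $u^\perp$. Suppose
that $h$ symmetrizes a constant nonsymmetric matrix $A$ and a matrix $C_u$
linear in $u$. Then there is a linear function $\rho$ such that
$P(C_u-\rho(u)A)P$ is a multiple of $P$ for every $u$.}
\medskip

Take the third axis along the unit normal $e$ of $\Pi$. Subtracting a multiple
of the identity, we may assume $Ae=0$. By (I), $A$ then has eigenvalues of
opposite signs on $\Pi$. Describe the sphere by spinors
$\zeta\in\mathbb C^2\setminus\{0\}$, putting $u=v/|\zeta|^2$ and
\begin{align*}
v&=\big(\zeta_1\bar\zeta_2+\bar\zeta_1\zeta_2,\;
i(\zeta_1\bar\zeta_2-\bar\zeta_1\zeta_2),\;|\zeta_1|^2-|\zeta_2|^2\big)\;,\\
m&=\big(\zeta_1^2-\zeta_2^2,\;i(\zeta_1^2+\zeta_2^2),\;-2\zeta_1\zeta_2\big)\;.
\end{align*}
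Then $m\cdot m=0$, and $m,\bar m$ span the complexification of $u^\perp$. So
$hm$ is a positive multiple of $m+\kappa\bar m$, where
$\kappa=(m\cdot hm)/(\bar m\cdot hm)$ is smooth. Define
\[
S=m\cdot Am\;,\qquad B=\bar m\cdot Am-m\cdot A\bar m\;,
\]
and define $S_1,B_1$ in the same way from $C_v$. Condition~(\ref{e:sym}) for
$A$ and $C_v$ reads
\begin{equation}\label{e:B}
B=\kappa\bar S-\bar\kappa S\;,\qquad B_1=\kappa\bar S_1-\bar\kappa S_1\;.
\end{equation}
Because $m\times\bar m$ is a constant multiple of $|\zeta|^2v$, both $B$ and
$B_1$ are divisible by $|\zeta|^2$, and $B$ is a nonzero constant times
$|\zeta|^2v_3$. In particular neither $\kappa$ nor $S$ vanishes identically.
Eliminating $\bar\kappa$,
\begin{equation}\label{e:Delta}
\kappa\Delta=S_1B-SB_1\;,\qquad \Delta=S_1\bar S-S\bar S_1\;.
\end{equation}
As polynomials in $(\zeta,\bar\zeta)$, $\Delta$ has bidegree $(5,5)$ and
$S_1B-SB_1$ has bidegree $(7,3)$. The antipodal map
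$\zeta\mapsto(-\bar\zeta_2,\bar\zeta_1)$ sends $v,m,S,S_1$ to
$-v,-\bar m,\bar S,-\bar S_1$, so $\Delta$ is even under it.

Suppose first that $\Delta\equiv0$. Since $S(\zeta)$ and $\bar S(\bar\zeta)$
are coprime, $S_1=\rho S$ with $\rho$ real of bidegree $(1,1)$. It is odd under
the antipodal map, so it is a linear function of $v$. By~(\ref{e:B}),
$B_1=\rho B$. These two identities are the conclusion of (II).

It remains to exclude $\Delta\not\equiv0$. In that case~(\ref{e:Delta}) gives
$\kappa=N/Q$, with $N$ and $Q$ coprime and bihomogeneous. The denominator has
no zero in $\mathbb C^2\setminus\{0\}$. Indeed, at any such point the Taylor
series of $\kappa$ shows that $Q$ divides $N$ as a formal power series. By
Krull's intersection theorem it then does so in the local ring of rational
functions regular at that point, and coprimality forces $Q\neq0$ there. Since
$\mathbb C^2\setminus\{0\}$ is simply connected, $Q(e^{i\theta}\zeta)$ has
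winding number zero. So $Q$ has a bidegree $(j,j)$. Then $N$ has bidegree
$(j+2,j-2)$, and $j\geq2$.

We claim that $j=2$. Treat $\bar\zeta$ as an independent variable. On the
irreducible quadric $|\zeta|^2=0$ we have $\bar\zeta=t(-\zeta_2,\zeta_1)$ and
$\bar m=-t^2m$, so $\Delta=0$ there. Hence $|\zeta|^2$ cancels
from~(\ref{e:Delta}), and $Q$ divides the real polynomial
$\Delta_0=\Delta/(i|\zeta|^2)$ of bidegree $(4,4)$. The form $w\cdot Aw$
vanishes on two lines in $\Pi$. At the four unit vectors of $\Pi$
perpendicular to these lines, $A_u=0$. So $S$, and with it $\Delta_0/Q$,
vanishes at these four points. This excludes $j=4$. If $j=3$, then
$\Delta_0/Q$ is $|\zeta|^2$ times an affine function of $u$ with four zeros on
the equator, so it is a multiple of $v_3$. But then $Q$ is a multiple of a real
odd function, which must have a zero. This proves the claim.

Thus $N$ is a quartic in $\zeta$ alone, and $N=m\cdot Gm$ for a unique complex
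symmetric traceless matrix $G$. By~(\ref{e:B}),
$BQ\bar Q=N\bar S\bar Q-\bar NSQ$. Every factor of $N\bar S$ of positive
degree has zeros, so $Q$ divides $\bar Q$ and may be taken real. Then
\begin{equation}\label{e:BQ}
BQ=N\bar S-\bar NS\;.
\end{equation}
On the quadric $|\zeta|^2=0$ this says $m\cdot(G-\bar G)m=0$, so $G$ is real.
Since $\kappa\bar N-\bar\kappa N=0$, it is symmetrized by $h$. Also, the left
side of~(\ref{e:BQ}) has a nonzero differential at each of its zeros in
$\mathbb C^2\setminus\{0\}$, so $N$ has no repeated root. Applying (I) to
$A+G$ shows that $e$ is an eigenvector of $G$. We subtract a multiple of the
identity, which leaves $N$ unchanged, to get $Ge=0$. Now $G$ is invertible on
$\Pi$, since otherwise $N$ would be a square.

Choose axes in $\Pi$ so that $h(e)=\mathrm{diag}(h_1,h_2)$.
Condition~(\ref{e:sym}) at $u=e$ gives $h_1A_{12}=h_2A_{21}$, so
$h_1\neq h_2$ and $A_{12}\neq0$. It then gives $G=\mathrm{diag}(g_1,g_2,0)$,
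where $g_1g_2\neq0$. Use $u_1,u_2$ as coordinates near $e$, with a comma for
differentiation. Condition~(\ref{e:sym}) for $G$, for $A$ and for the identity
matrix becomes
\begin{gather*}
g_1\pi_{1,2}=g_2\pi_{2,1}\;,\qquad
A_{12}\pi_{1,1}+A_{22}\pi_{2,1}=A_{11}\pi_{1,2}+A_{21}\pi_{2,2}\;,\\
(1-u_2^2)\pi_{1,2}-(1-u_1^2)\pi_{2,1}=u_1u_2(\pi_{1,1}-\pi_{2,2})\;,
\end{gather*}
where $u\cdot d\pi=0$ has been used to eliminate $\pi_3$. By the first two
equations we may write
\[
\pi_{1,1}=h_1a+cb\;,\quad \pi_{2,2}=h_2a\;,\quad
\pi_{1,2}=g_2b\;,\quad \pi_{2,1}=g_1b\;,
\]
with a constant $c$ and functions satisfying $a(0)=1$, $b(0)=0$. The third
equation is
\begin{equation}\label{e:ab}
b\,(g_2-g_1+g_1u_1^2-g_2u_2^2-cu_1u_2)=(h_1-h_2)\,a\,u_1u_2\;.
\end{equation}
Its quadratic terms require $g_1\neq g_2$, so we may scale $G$ to make
$g_2-g_1=h_1-h_2=\delta$. Then $b=u_1u_2+O_3$, where $O_k$ denotes terms of
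order at least $k$. Equality of mixed derivatives gives
\begin{gather}
h_2a_{,1}=g_1b_{,2}\;,\qquad h_1a_{,2}=g_2b_{,1}-cb_{,2}\;,\label{e:mix}\\
h_1g_1b_{,22}+h_2cb_{,12}=h_2g_2b_{,11}\;.\label{e:mix2}
\end{gather}
At the origin,~(\ref{e:mix2}) gives $c=0$. Equations~(\ref{e:mix})
and~(\ref{e:ab}) then give in turn
\begin{align*}
a&=1+\frac{g_1u_1^2}{2h_2}+\frac{g_2u_2^2}{2h_1}+O_3\;,\\
b&=u_1u_2\Big[1+g_1u_1^2\Big(\frac1{2h_2}-\frac1\delta\Big)
+g_2u_2^2\Big(\frac1{2h_1}+\frac1\delta\Big)\Big]+O_5\;.
\end{align*}
The coefficient of $u_1u_2$ in~(\ref{e:mix2}) now yields
$g_1g_2(h_1+h_2)=0$. This is impossible, and (II) is proved.

We return to the thermostat with any $n\geq3$, and suppose that $df\neq0$
somewhere. On a small open set, (I) provides a smooth orthonormal frame
$e_1,\dots,e_n$ in which $e_1,e_2$ span $\Pi$ and the other vectors are
eigenvectors of both $A$ and $A^T$. (Shrink the set until the multiplicities
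are constant.) Let $e$ be any one of $e_3,\dots,e_n$, with eigenvalue $\mu$,
and let $W$ be spanned by $\Pi$ and $e$.

For $u\in W$, the operator $A_u$ preserves $W\cap u^\perp$ and $W^\perp$. Its
spectra on these two spaces are disjoint at $u=e$, by (I). They are therefore
disjoint for a dense set of $u\in W$, since coincidence is an algebraic
condition. So the two spaces are orthogonal with respect to $h$, and by
continuity $h$ preserves $W\cap u^\perp$ for all unit $u\in W$. We may thus
apply (II) to the projections of $\pi$, $A$ and $C_u$ on $W$. It shows that
\[
\tau(X,Y,Z)=Z\cdot(C_X-\rho(X)A)Y
\]
vanishes whenever $X,Y,Z\in W$ are mutually orthogonal.

Any such trilinear form can be written as
\begin{equation}\label{e:tau}
\tau=(\tilde q\cdot X)(Y\cdot Z)+(q\cdot Y)(X\cdot Z)+(r\cdot Z)(X\cdot Y)
\end{equation}
with $\tilde q,q,r\in W$. Indeed, in an orthonormal basis $\tau_{ijk}=0$ for
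distinct $i,j,k$. Replacing two basis vectors by their sum and difference
gives $\tau_{iik}=\tau_{jjk}$, and similarly in the other positions.
Subtracting a form~(\ref{e:tau}) therefore leaves $\sum c_iX_iY_iZ_i$. The
orthogonal triple $(1,2,2)$, $(2,1,-2)$, $(2,-2,1)$ gives $c_1=c_2+c_3$, and
permuting the axes shows that every $c_i$ is zero.

The Bianchi identity~(\ref{e:bianchi}) now reads
\[
\rho(X)AY-\rho(Y)AX+\big((\tilde q-q)\cdot X\big)Y
-\big((\tilde q-q)\cdot Y\big)X=0\;.
\]
Suppose $\rho\neq0$. Taking $X,Y\in\ker\rho$ shows that $\tilde q-q$ is
orthogonal to this plane. Taking $\rho(X)=1$ and $Y\in\ker\rho$ then shows that
$A$ is scalar on it. But $A$ has three distinct eigenvalues on $W$. Hence
$\rho=0$ and $\tilde q=q$.

Let $T$ be the restriction of $A-\mu$ to $\Pi$, and let $\nu_X$ be the
projection of $D_Xe$ on $\Pi$. Differentiating $Ae=A^Te=\mu e$ gives, for
$\xi\in\Pi$,
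\[
\xi\cdot C_Xe=-\xi\cdot T\nu_X\;,\qquad e\cdot C_X\xi=-\xi\cdot T^T\nu_X\;.
\]
For $X\in\Pi$, comparison with~(\ref{e:tau}) gives $T\nu_X=-(q\cdot e)X$ and
$T^T\nu_X=-(r\cdot e)X$. As $T$ is nonsymmetric and $\det T<0$, the inverses of
$T$ and $T^T$ are not proportional. Therefore $q\cdot e=r\cdot e=0$ and
\begin{equation}\label{e:nu0}
\nu_X=0\qquad(X\in\Pi)\;.
\end{equation}
For $X=e$ the same comparison gives $q-r=(T-T^T)\nu_e$. Put
$\varphi=df(e_1,e_2)\neq0$, so that $T-T^T=\varphi\,e_2\wedge e_1$. For
$X\in\Pi$, Eq.~(\ref{e:tau}) yields
\begin{align}
\partial_X\varphi-2(f\cdot X)\varphi&=e_2\cdot C_Xe_1-e_1\cdot C_Xe_2\nonumber\\
&=(q-r)_1X_2-(q-r)_2X_1=-\varphi\,\nu_e\cdot X\;.\label{e:phi}
\end{align}

Finally, regard $e$ as a one-form. Including the torsion of $D$,
\[
de(X,Y)=Y\cdot D_Xe-X\cdot D_Ye+(f\cdot Y)(e\cdot X)-(f\cdot X)(e\cdot Y)\;.
\]
By~(\ref{e:nu0}), $de(e_1,e_2)=0$. By~(\ref{e:phi}), for $X\in\Pi$,
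\[
de(X,e)=-(\nu_e+f)\cdot X=(d\ln|\varphi|-3f)(X)\;.
\]
This holds for each of $e_3,\dots,e_n$, so the form
$\Omega=e_3\wedge\dots\wedge e_n$ satisfies
\[
d\Omega=(n-2)(d\ln|\varphi|-3f)\wedge\Omega\;.
\]
Another exterior derivative gives $3(n-2)\,df\wedge\Omega=0$. But
$df\wedge\Omega$ is $\varphi$ times the volume form. This contradiction proves
that (b) implies (a).

We turn to pairing. At a collision with outward normal $\hat n$ the direction
changes to $u^+=Ru^-$, where $R=I-2\hat n\hat n^T$. Represent variations by
vectors $J$ tangent to the scatterer, and apply $D_J$ to this relation. The
result is $y^+=Ry^-$ and $z^+=Rz^-+\Theta y^+$, where
\begin{equation}\label{e:coll}
y_1^+\cdot\Theta y_2^+=2(u^+\cdot\hat n)
\big[J_1\cdot\partial_{J_2}\hat n+(f\cdot\hat n)J_1\cdot J_2\big]\;.
\end{equation}
Since $\Theta$ is symmetric, collisions preserve
$z_1\cdot y_2-z_2\cdot y_1$. If (a) holds then $M$ is symmetric, and
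by~(\ref{e:jac}) the motion between collisions multiplies this form by
$\exp(-\int\sigma\,ds)$. Every monodromy matrix is then a multiple of a
symplectic matrix, which gives (c).

Conversely, suppose that $df\neq0$ at $x_1$. Since $n\geq3$, there is a
direction $u$ at $x_1$ for which $M$ is not symmetric. Follow this orbit for a
small length $\ell$ to $x_2$, and choose $x_3$ to form an equilateral triangle.
After lengths are scaled by $1/\ell$ the field is $O(\ell)$. The implicit
function theorem therefore supplies orbit segments from $x_2$ to $x_3$ and from
$x_3$ to $x_1$ which are $C^1$ close to the straight sides. At each vertex
place an ellipsoid whose surface passes through it, with outward normal along
$u^+-u^-$, and shrink it about the vertex by a factor $\epsilon$. For small
$\epsilon$ the curved triangle is a periodic orbit. By~(\ref{e:coll}) the
collision at $x_j$ has $\Theta=\Theta_j/\epsilon+O(1)$, and the shapes of the
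ellipsoids can be chosen to give any positive definite $\Theta_j$.

Consider the linearized map consisting of the flight from $x_j$ to $x_{j+1}$
followed by $R$, with indices modulo 3. Let $Y_j$ be its block from $z$ to $y$,
and let $-Z_j$ be the same block of its inverse. Both are invertible for small
$\ell$. Write $\mathcal M$ for the monodromy matrix and $\mathrm{sr}$ for the
spectral radius. Block multiplication shows that, as $\epsilon\to0$,
\[
\epsilon^3\,\mathrm{sr}(\mathcal M)\to
\mathrm{sr}(Y_3\Theta_3Y_2\Theta_2Y_1\Theta_1)\;,\qquad
\epsilon^3\,\mathrm{sr}(\mathcal M^{-1})\to
\mathrm{sr}(Z_1\Theta_2Z_2\Theta_3Z_3\Theta_1)\;.
\]
Pairing requires
$\mathrm{sr}(\mathcal M)=c\;\mathrm{sr}(\mathcal M^{-1})$, where
$c=|\det\mathcal M|^{1/(n-1)}$ is independent of $\epsilon$ and of the
$\Theta_j$. If (c) holds, the two limits obey this relation for all positive
definite $\Theta_j$, and by continuity for $\Theta_j=k_jk_j^T$. Thus
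\[
\prod_{j=1}^3|k_{j+1}\cdot Y_jk_j|=c\prod_{j=1}^3|k_{j+1}\cdot Z_j^Tk_j|
\]
for all $k_j$ perpendicular to the outgoing directions. Choosing $k_3$
generically, we see that $k_2\cdot Y_1k_1$ and $k_2\cdot Z_1^Tk_1$ have the
same zeros. So $Y_1$ and $Z_1^T$ are proportional.

On the first side, substitute $y=w\exp(-\frac12\int\sigma\,ds)$
in~(\ref{e:jac}). In a parallel frame this gives $w''=\tilde Mw$, with
$\tilde M=M-\sigma'/2+\sigma^2/4$. Expanding from either end, $R^{-1}Y_1$ and
$Z_1R$ are each a scalar multiple of $I+\ell^2\tilde M(0)/6+O(\ell^3)$.
Proportionality of $Y_1$ and $Z_1^T$ then requires $M(0)-M(0)^T=O(\ell)$, which
is false for small $\ell$. Hence (c) implies (a), and the proof is complete.

Several cases deserve mention. For $F=-\nabla U$, condition~(\ref{e:cond}) is
$dV\wedge dU=0$, whatever the energy. The choice $U=\gamma\Phi$,
$V=(1-\gamma)\Phi$, $E=0$ has $e^\chi=|\Phi|^{\gamma/(2(1-\gamma))}$,
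and~(\ref{e:H}) is then the member of Dettmann's family~\cite{D} that uses the
physical time. For a uniform nonzero driving force, there is no Hamiltonian
near any accessible configuration at which $\nabla V$ is not parallel to $F$,
however weak the driving. This covers the soft Lorentz gas of~\cite{BCP}, and
interacting particles in a color field. For $V=0$, the assumption of a local
potential made for the GIK thermostat in~\cite{DM} is seen to be necessary.

Neither the restriction $n\geq3$ nor the role of the positions can be dropped.
For $n=2$, (c) is trivial and (b) always holds, because every reversible path
geometry on a surface is locally the family of geodesics of a Finsler
metric~\cite{AB}. If the canonical coordinates may mix $x$ and $p$, then any
flow is Hamiltonian near a nonstationary point of phase space, since it can be
straightened there. The statement about pairing, however, involves no choice
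of variables. Wherever~(\ref{e:cond}) fails, three arbitrarily small
scatterers produce an unpaired orbit, and the resulting system has no
conformally symplectic description of any kind.

\end{document}
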